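# Optimal Deterministic Incremental Methods and Applications in Continual Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

For the average of $T$ convex $G$-Lipschitz functions, the best known deterministic methods use $O(TG^2D^2/\epsilon^2)$ component subgradients to reach error $\epsilon$ from initial distance $D$. This is $T$ times the cost of stochastic gradient descent. We show that this factor is not inherent. A deterministic method that visits the components cyclically, in any order, needs only $O(TGD/\epsilon+G^2D^2/\epsilon^2)$ subgradients, and no deterministic method does better. In particular, randomization gains at most a constant factor when $\epsilon\le GD/T$. We then determine the deterministic oracle complexity of convex finite sums, up to absolute constants, for every modulus of continuity of the component gradients. For continual learning with cyclic replay, storing $B\le T$ extra vectors gives excess forgetting $O(GD/K+GD/\sqrt{BK})$ after $K$ epochs. By contrast, the plain incremental subgradient method has error $\Omega(GD/(T^{1/4}\sqrt K))$ for every fixed order and every choice of per-epoch step sizes.

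## 1 Introduction

This paper concerns the finite-sum problem

$$
\min_{x\in X}\Big\{f(x):=\frac1T\sum_{t=1}^T f_t(x)\Big\},\tag{1.1}
$$

where each $f_t$ is convex, $X\subseteq\mathbb R^d$ is closed and convex, and a minimizer $x_*$ lies within distance $D$ of the initial point. An incremental method works in epochs and queries each component once per epoch. Its oracle complexity is the worst-case number of component queries needed to output $\hat x$ with $f(\hat x)-f(x_*)\le\epsilon$.

For $G$-Lipschitz components, the cyclic subgradient method has error $O(GD/\sqrt K)$ after $K$ epochs (Nedić and Bertsekas, 2001). The same rate holds for the incremental proximal method (Bertsekas, 2011). Up to a logarithm, it also holds for the last iterates of these methods (Cai and Diakonikolas, 2024; Liu and Zhou, 2024). In these bounds, an epoch of $T$ steps is worth no more than one full subgradient step. Stochastic gradient descent (SGD) attains $O(GD/\sqrt{TK})$ with the same number of queries, and this comparison is a standard argument for randomization.

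In continual learning (CL), randomization may be unavailable. When tasks recur with the time of day or the season, the environment sets their order. Following Cai and Diakonikolas (2024), we regard $f_t$ as the loss of task $t$, and $f(\hat x)-f(x_*)$ as the excess forgetting of a model $\hat x$. It then matters whether the slow rate is caused by the cyclic order or by the algorithm.

Known lower bounds do not decide this. Deterministic methods need $\Omega(TGD/\epsilon)$ queries (Woodworth and Srebro, 2016), and all methods need $\Omega(G^2D^2/\epsilon^2)$ (Nemirovski and Yudin, 1983; Woodworth and Srebro, 2017). These leave a gap of order $\min\{T,GD/\epsilon\}$. We close it by improving the algorithm.

### 1.1 Contributions

**An optimal cyclic method for Lipschitz components.** We add an oracle-free correction step to the incremental subgradient method. For every order of the components, the error after $K$ epochs is at most

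$$
\frac{2GD}{K}+\frac{4GD}{\sqrt{TK}}
$$

(Theorem 2.3). For $K\ge T$ this is the rate of SGD. To our knowledge, it is the first dimension-free improvement over $O(GD/\sqrt K)$ by any deterministic method that uses only a first-order oracle.

**The deterministic complexity for every smoothness class.** Suppose that the component subgradients have modulus of continuity $\omega$ (Assumption 3). In high dimension, the smallest worst-case error attainable deterministically with $TK$ queries is, up to absolute constants,

$$
\mathcal R_\omega(T,K):=\frac DK\,\omega\Big(\frac DK\Big)+\frac{D}{\sqrt{TK}}\,\omega\Big(\frac{D}{\sqrt{TK^3}}\Big).\tag{1.2}
$$

The upper bound is attained by an incremental method in any order (Corollary 3.4). The lower bound allows adaptive choices of the queried component (Theorem 4.1). For small $\epsilon$, this gives the following oracle complexities.

| Components | $\Lambda$ | Previous deterministic bound | This paper (tight) |
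|---|---|---|---|
| $G$-Lipschitz | $GD/\epsilon$ | $T\Lambda^2$ | $T\Lambda+\Lambda^2$ |
| $\omega(r)=Hr^\nu$, $\nu\in[0,1]$ | $HD^{1+\nu}/\epsilon$ | $T\Lambda^{\frac{2}{1+3\nu}}$ | $T\Lambda^{\frac1{1+\nu}}+(T^\nu\Lambda)^{\frac2{1+3\nu}}$ |

The improvement is polynomial for every $\nu<1$.

**Memory and forgetting.** Storing $B$ correction vectors gives excess forgetting $O(GD/K+GD/\sqrt{BK})$, so $\min\{T,K\}$ vectors suffice for the optimal rate. The plain subgradient method cannot attain this rate for large $K$ by tuning its per-epoch step sizes, by shuffling once, or by using the best fixed order (Theorem 4.2).

### 1.2 Further related work

Woodworth and Srebro (2016) determined the complexity of finite sums when exact proximal oracles are available. Their deterministic $O(TGD/\epsilon)$ upper bound relies on those oracles. For Hölder gradients, the previous deterministic bound comes from applying an optimal full-gradient method (Nemirovski and Nesterov, 1985; Nesterov, 2015). The last term in our table matches the leading term of the randomized method of Rodomanov et al. (2024).

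For Lipschitz components, Koren et al. (2022) and Liu and Zhou (2025) obtained, up to logarithms, the rate $T^{-1/4}K^{-1/2}$ under random reshuffling and $\min\{(TK)^{-1/4},K^{-1/2}\}$ under a single shuffle. Liu (2026) showed that reshuffling dominates SGD for smooth components. These results require a random order.

Our first algorithm combines two existing ideas. Eichner et al. (2019) observed that online regret bounds give the SGD rate on block-cyclic data if each block may keep its *own* model. To make these models agree, we use the multiplier update of consensus ADMM, also known as progressive hedging (Rockafellar and Wets, 1991; Boyd et al., 2011). Primal-dual methods were already known to reach consensus in $O(1/\epsilon)$ rounds, but with $O(1/\epsilon^2)$ subgradients *per component* (Scaman et al., 2018; Lan et al., 2020). Our saving comes from starting each local step at the iterate left by the preceding task.

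The second algorithm also uses three-sequence acceleration (Tseng, 2008; Lan, 2012), inexact smoothness (Devolder et al., 2014), and control variates similar to those of SAGA (Defazio et al., 2014). Theorem 4.1 adapts resisting oracles of Woodworth and Srebro (2016) and Guzmán and Nemirovski (2015). Theorem 4.2 borrows from Koren et al. (2022) the idea of recording the sample history in the iterate and steering it into unused coordinates.

### 1.3 Notation and preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $\Pi_X$ for the projection onto $X$, $[T]=\{1,\dots,T\}$, and $a_+=\max\{a,0\}$. Throughout, $T\ge2$ and $K\ge1$. The first assumption is always in force.

**Assumption 1.** Each $f_t:\mathbb R^d\to\mathbb R$ is convex, $x_0\in X$, and (1.1) has a minimizer $x_*$ with $\|x_0-x_*\|\le D$.

Section 2 uses the following condition.

**Assumption 2.** Each $f_t$ is $G$-Lipschitz.

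A *modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing. Every modulus satisfies

$$
\omega(r)\min\{1,s/r\}\le\omega(s)\le\omega(r)\max\{1,s/r\}\qquad(r,s>0).\tag{1.3}
$$

**Assumption 3.** For a modulus $\omega$ and every $t$, we have $\|g-g'\|\le\omega(r)$ whenever $g\in\partial f_t(x)$, $g'\in\partial f_t(y)$, and $\|x-y\|\le r$.

Assumption 2 implies Assumption 3 with $\omega\equiv2G$. Smooth components correspond to $\omega(r)=Hr$. Sums of a smooth and a Lipschitz function are covered by $\omega(r)=Hr+2G$.

## 2 Corrected Incremental Method

We begin with the Lipschitz case, where the mechanism is easiest to see. Partition $[T]$ into $B$ nonempty blocks $I_1,\dots,I_B$ of consecutive tasks, with sizes $q_b\le\lceil T/B\rceil$, and let $F_b=\sum_{t\in I_b}f_t$. The main case is $B=T$.

Algorithm 1 takes ordinary incremental steps inside each block. It then applies a ridge penalty whose center, $z_{k-1}-u_{k-1,b}$, depends on the block.

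> **Algorithm 1: Corrected Incremental Method**
>
> **Input:** $x_0$, number of epochs $K$, step size $\eta>0$. Set $x=z_0=x_0$ and $u_{0,b}=0$ for all $b$.
>
> For $k=1,\dots,K$:
>
> 1. For each $b\in[B]$, in any order:
>    - For each $t\in I_b$, query $g\in\partial f_t(x)$ and set $x\leftarrow\Pi_X(x-\eta g)$.
>    - Set $v_{k,b}=\Pi_X\big(\frac{Bx+z_{k-1}-u_{k-1,b}}{B+1}\big)$ and $x\leftarrow v_{k,b}$.
> 2. Set $z_k=\frac1B\sum_b v_{k,b}$ and $u_{k,b}=u_{k-1,b}+v_{k,b}-z_k$ for all $b$.
>
> **Return** $\hat x=\frac1K\sum_{k=1}^Kz_k$.

All results of this section also hold if the subgradient step is replaced by the proximal step $x\leftarrow\arg\min_{y\in X}\{f_t(y)+\frac1{2\eta}\|y-x\|^2\}$. The proofs are in Appendix A.

The contribution of the correction to the analysis is

$$
C_{k,b}:=\langle v_{k,b}-z_{k-1}+u_{k-1,b},\,v_{k,b}-x_*\rangle .
$$

**Lemma 2.1.** *Under Assumptions 1 and 2, let $x^-$ be the iterate at the start of block $b$ in epoch $k$. Then*

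$$
2\eta\big(F_b(v_{k,b})-F_b(x_*)\big)+\frac2BC_{k,b}\le\|x^--x_*\|^2-\|v_{k,b}-x_*\|^2+4\eta^2q_b^2G^2 .
$$

Each block starts where the preceding one ended, so the distance terms form a single telescoping sum and cost $D^2$ in total. Keeping a separate iterate for each block, as in linearized ADMM, would cost $BD^2$.

The next lemma shows that the corrections have a total cost independent of $K$. It also controls the accumulated disagreements $u_{K,b}$.

**Lemma 2.2.** *Under Assumption 1,*

$$
\frac2B\sum_{k=1}^K\sum_{b=1}^BC_{k,b}\ge\frac1B\sum_{b=1}^B\|u_{K,b}\|^2-D^2 .
$$

The average of block $b$'s own iterates is $\hat x+u_{K,b}/K$. Thus Lemma 2.2 lets us transfer the guarantee of Lemma 2.1 to the common model $\hat x$.

**Theorem 2.3.** *Under Assumptions 1 and 2, Algorithm 1 satisfies*

$$
f(\hat x)-f(x_*)\le\frac{D^2}{\eta TK}+\eta TG^2\Big(\frac4B+\frac1K\Big).
$$

*With $\eta=D/\big(GT\sqrt{1+4K/B}\big)$,*

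$$
f(\hat x)-f(x_*)\le\frac{2GD}{K}+\frac{4GD}{\sqrt{BK}} .
$$

*In particular, for $B=T$ and $\epsilon\le GD$, the oracle complexity is $O(TGD/\epsilon+G^2D^2/\epsilon^2)$.*

Restarting gives a similar improvement under strong convexity, where the full subgradient method uses $O(TG^2/(\mu\epsilon))$ queries.

**Corollary 2.4 (Quadratic Growth).** *Suppose also that $f(x)-f(x_*)\ge\frac\mu2\|x-x_*\|^2$ on $X$. For $\epsilon\le G^2/\mu$, restarted Algorithm 1 has oracle complexity*

$$
O\Big(\frac{TG}{\sqrt{\mu\epsilon}}+\frac{G^2}{\mu\epsilon}\Big).
$$

**Memory and forgetting.** Algorithm 1 stores $B+O(1)$ vectors, since $v_{k,b}$ can be added to $u_{k-1,b}$ in place. It stores no task data and accesses a task only when that task is presented. The guarantee applies to one model, the running average $\hat x$, evaluated on all tasks.

Cai and Diakonikolas (2024) showed that a ridge penalty centered at the previous model must be strong to control forgetting. With the corrections and $B\le K$, the step size above is larger by a factor of order $\sqrt B$ than in their Lipschitz analysis, while the forgetting bound is smaller by the same factor.

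## 3 Accelerated Corrected Incremental Method

We now treat an arbitrary modulus. Algorithm 2 again passes one iterate $v$ from task to task. Each task also keeps an averaged model $y_{k,t}$ and an averaged gradient $\xi_{k,t}$. Write $A_k=k(k+1)/2$ and $\bar\xi_k=\frac1T\sum_t\xi_{k,t}$.

> **Algorithm 2: Accelerated Corrected Incremental Method**
>
> **Input:** $x_0$, number of epochs $K$, parameter $L>0$.
>
> In epoch 1, query $\xi_{1,t}\in\partial f_t(x_0)$ for every $t$. Set $x_1=\Pi_X\big(x_0-\frac1{3L}\bar\xi_1\big)$, and $v=z_1=y_{1,t}=x_1$ for all $t$.
>
> For $k=2,\dots,K$:
>
> 1. For each $t\in[T]$, in any order:
>    - Set $w_{k,t}=(A_{k-1}y_{k-1,t}+kv)/A_k$ and query $g_{k,t}\in\partial f_t(w_{k,t})$.
>    - Set $p_{k,t}=g_{k,t}-\xi_{k-1,t}+\bar\xi_{k-1}+\frac{LA_{k-1}}{A_k}(y_{k-1,t}-x_{k-1})$.
>    - Set $v_{k,t}=\Pi_X\big(\frac{2Tv+z_{k-1}-kp_{k,t}/L}{2T+1}\big)$ and $v\leftarrow v_{k,t}$.
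>    - Set $y_{k,t}=(A_{k-1}y_{k-1,t}+kv_{k,t})/A_k$ and $\xi_{k,t}=(A_{k-1}\xi_{k-1,t}+kg_{k,t})/A_k$.
> 2. Set $z_k=\frac1T\sum_tv_{k,t}$ and $x_k=\frac1T\sum_ty_{k,t}$.
>
> **Return** $x_K$.

The method stores $O(T)$ vectors. Each epoch uses one query per component and $O(T)$ vector operations and projections. The proofs for this section are in Appendix B.

### 3.1 A general convergence bound

For $M>0$, let $\delta(M)\in[0,\infty]$ be the smallest number such that

$$
f_t(y)\le f_t(x)+\langle g,y-x\rangle+\frac M2\|y-x\|^2+\delta(M)\tag{3.1}
$$

for all $t$, all $x,y\in\mathbb R^d$, and all $g\in\partial f_t(x)$. The function $\delta$ is nonincreasing.

**Lemma 3.1.** *Under Assumption 1, for $g\in\partial f_t(x)$ and $g'\in\partial f_t(y)$,*

$$
f_t(x)+\langle g,y-x\rangle\le f_t(y)-\frac1{2M}\|g-g'\|^2+\delta(M).\tag{3.2}
$$

*If Assumption 3 also holds, then $\delta(M)\le r\omega(r)/2$ whenever $M\ge\omega(r)/r$.*

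For $T$-tuples of vectors, let $\langle a,a'\rangle_T=\frac1T\sum_t\langle a_t,a'_t\rangle$, with norm $\|\cdot\|_T$. Define $u_{k,t}=A_k(y_{k,t}-x_k)$, and write $u_k,\xi_k,g_k$ for the corresponding tuples.

By optimality of $x_*$ and the subdifferential sum rule, there is a tuple $g_*$ with

$$
g_{*,t}\in\partial f_t(x_*),\qquad \sum_t\langle g_{*,t},x-x_*\rangle\ge0\quad\text{for all }x\in X.\tag{3.3}
$$

Let $\tilde v_k$ be the value of $v$ at the end of epoch $k$, and set

$$
\Phi_k=\frac1T\sum_tf_t(y_{k,t})-f(x_*),\qquad P_k=L\|\tilde v_k-x_*\|^2+\frac L2\|z_k-x_*\|^2 .
$$

Our potential is

$$
E_k=A_k\Phi_k+P_k-\langle\xi_k,u_k\rangle_T+\frac{L}{2A_{k+1}}\|u_k\|_T^2+\frac{6A_k}{L}\|\xi_k-g_*\|_T^2 .
$$

The first two terms are the usual potential of an accelerated method, with each component evaluated at its own model. The other three account for disagreement between the models.

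**Lemma 3.2.** *Under Assumption 1, suppose that $\delta_0:=\delta(L/12)$ is finite, and let $\delta_1:=\delta(TL)$. Then:*

1. $E_1\le\frac32LD^2+2\delta_0$;
2. $E_k\le E_{k-1}+k\delta_0+A_k\delta_1$ *for* $2\le k\le K$;
3. $E_K\ge\frac{A_K}2\big(f(x_K)-f(x_*)-\delta_0\big)$.

**Theorem 3.3.** *Under Assumption 1, for every $L>0$ and all orders of the components, Algorithm 2 satisfies*

$$
f(x_K)-f(x_*)\le\frac{6LD^2}{K^2}+5\,\delta(L/12)+2K\,\delta(TL).
$$

For comparison, full-gradient acceleration has error $O(LD^2/K^2+K\delta(L))$ (Devolder et al., 2014). In Theorem 3.3, the error that accumulates over the epochs is evaluated at $TL$ rather than at $L$. The error at scale $L$ is paid only once.

### 3.2 Rates for a given modulus

**Corollary 3.4.** *Under Assumptions 1 and 3, let*

$$
r_1=\frac DK,\qquad r_2=\frac D{\sqrt{TK^3}},\qquad L=\frac{12\,\omega(r_1)}{r_1}+\frac{\omega(r_2)}{Tr_2}.
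$$

*Then $f(x_K)-f(x_*)\le75\,\mathcal R_\omega(T,K)$.*

For $\omega(r)=Hr^\nu$, we have

$$
\mathcal R_\omega(T,K)=HD^{1+\nu}\Big(K^{-(1+\nu)}+T^{-\frac{1+\nu}2}K^{-\frac{1+3\nu}2}\Big).
$$

Solving for $TK$ gives the upper bound in the second row of the table. If each component is a sum of a convex $H$-smooth function and a convex $G$-Lipschitz function, the rate is

$$
O\Big(\frac{HD^2}{K^2}+\frac{GD}K+\frac{GD}{\sqrt{TK}}\Big).
$$

This does not require separate access to the two summands.

## 4 Lower Bounds

In this section $X=\mathbb R^d$ and $x_0=0$. The proofs are in Appendix C.

### 4.1 General deterministic methods

A query is a pair $(t,x)$, and its answer is $f_t(x)$ together with a subgradient. Queries and the output may depend arbitrarily on earlier answers.

**Theorem 4.1.** *Fix a modulus $\omega$, a distance $D>0$, and $d\ge4TK$. For every deterministic method making at most $TK$ queries, there are differentiable components satisfying Assumptions 1 and 3 on which its output obeys*

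$$
f(\hat x)-f(x_*)\ge\frac1{900}\,\mathcal R_\omega(T,K).
$$

*If $\omega\equiv2G$, these components are also $G$-Lipschitz.*

Together with Corollary 3.4, this proves that (1.2) is the minimax rate. In particular, the freedom to choose which component to query improves a deterministic method's worst-case error by at most a constant factor.

### 4.2 The plain incremental method

The *plain method* visits the components in the same order $\pi$ in every epoch. In epoch $k$ it takes the steps $x\leftarrow x-\eta_kg_t(x)$, where $g_t(x)\in\partial f_t(x)$. Let $x_k$ be its iterate after epoch $k$.

**Theorem 4.2.** *For all $T\ge2$, $K\ge1$, and $G,D>0$, there are a dimension $d$, components satisfying Assumptions 1 and 2, and fixed subgradient selections $g_t(\cdot)$ with the following property. For every permutation $\pi$, all $\eta_1,\dots,\eta_K>0$, and every $\hat x$ in the convex hull of $x_0,\dots,x_K$,*

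$$
f(\hat x)-f(x_*)\ge\frac{GD}{480\,T^{1/4}\sqrt K}.
$$

*Proof sketch.* The iterate records which components form the first half of the order. Subgradient steps then push it along a narrow gap between two half-spaces. The first half of the components pulls toward one half-space and the second half toward the other. These pulls nearly cancel, so they cannot undo the outward drift.

Since one instance works for every $\pi$, the theorem applies to shuffling once. Liu and Zhou (2025) asked whether an $\Omega(T^{-1/4}K^{-1/2})$ bound holds for the last iterate of shuffling methods. Theorem 4.2 answers this affirmatively for a single shuffle with step sizes that are constant within epochs. Like the construction of Koren et al. (2022), it uses exponential dimension. It also depends on the chosen subgradient selection.

## 5 Conclusion

We determined the dimension-free deterministic first-order complexity of convex finite sums for every modulus of continuity, and showed that cyclic access in any order suffices to attain it. For Lipschitz components, determinism costs an additive $TGD/\epsilon$ queries rather than a multiplicative factor of $T$.

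Our methods assume known problem parameters, return averaged models, and use additional memory. Theorem 4.2 rules out the plain method, but not every method with small memory. Whether the trade-off $1/\sqrt{BK}$ between memory and forgetting is optimal remains open.

## Appendix A: Omitted Proofs From Section 2

We repeatedly use the identity

$$
2\langle a-a',a-c\rangle=\|a-a'\|^2+\|a-c\|^2-\|a'-c\|^2.\tag{A.1}
$$

**Proof of Lemma 2.1.** Every step $x\mapsto x^+$ on a component $f_t$ satisfies

$$
\|x^+-x\|\le\eta G,\qquad\|x^+-x_*\|^2\le\|x-x_*\|^2-2\eta\big(f_t(x)-f_t(x_*)\big)+\eta^2G^2.\tag{A.2}
$$

For a subgradient step, this follows from convexity and the nonexpansiveness of $\Pi_X$. For a proximal step, strong convexity of the subproblem gives, for all $y\in X$,

$$
\|x^+-y\|^2\le\|x-y\|^2-2\eta\big(f_t(x^+)-f_t(y)\big)-\|x^+-x\|^2 .
$$

Taking $y=x$ proves the first part of (A.2). Taking $y=x_*$ proves the second, because $2\eta(f_t(x)-f_t(x^+))-\|x^+-x\|^2\le\eta^2G^2$.

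Write $q=q_b$ and $v=v_{k,b}$, and let $x'$ be the iterate just before the correction. The $j$-th step of the block starts within distance $(q-j+1)\eta G$ of $x'$. Summing (A.2) and using Lipschitz continuity gives

$$
\|x'-x_*\|^2\le\|x^--x_*\|^2-2\eta\big(F_b(x')-F_b(x_*)\big)+(q^2+2q)\eta^2G^2 .
$$

The projection defining $v$ satisfies

$$
\langle B(v-x')+v-z_{k-1}+u_{k-1,b},\,v-x_*\rangle\le0 .
$$

By (A.1), this reads

$$
\|v-x_*\|^2\le\|x'-x_*\|^2-\|v-x'\|^2-\frac2BC_{k,b}.
$$

Finally, $F_b$ is $qG$-Lipschitz, so

$$
2\eta\big(F_b(v)-F_b(x')\big)-\|v-x'\|^2\le\eta^2q^2G^2 .
$$

Add this inequality to the bounds on $\|x'-x_*\|^2$ and $\|v-x_*\|^2$, and use $2q^2+2q\le4q^2$. ∎

**Proof of Lemma 2.2.** By induction, $\sum_bu_{k,b}=0$ for every $k$. The update of $u$ also gives

$$
v_{k,b}-z_{k-1}+u_{k-1,b}=u_{k,b}+(z_k-z_{k-1}),\qquad v_{k,b}-x_*=(u_{k,b}-u_{k-1,b})+(z_k-x_*).
$$

The cross terms vanish when summed over $b$. Therefore, by (A.1),

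$$
\begin{aligned}
2\sum_bC_{k,b}&=2\sum_b\langle u_{k,b},u_{k,b}-u_{k-1,b}\rangle+2B\langle z_k-z_{k-1},z_k-x_*\rangle\\
&\ge\sum_b\big(\|u_{k,b}\|^2-\|u_{k-1,b}\|^2\big)+B\big(\|z_k-x_*\|^2-\|z_{k-1}-x_*\|^2\big).
\end{aligned}
$$

Sum over $k$, divide by $B$, and use $u_{0,b}=0$ and $\|z_0-x_*\|\le D$. ∎

**Proof of Theorem 2.3.** Let $Q=\sum_bq_b^2\le T\lceil T/B\rceil\le2T^2/B$. Sum Lemma 2.1 in the order of execution and apply Lemma 2.2 to get

$$
2\eta\sum_{k,b}\big(F_b(v_{k,b})-F_b(x_*)\big)+\frac1B\sum_b\|u_{K,b}\|^2\le2D^2+4\eta^2G^2QK .
$$

Since $\frac1K\sum_kv_{k,b}=\hat x+u_{K,b}/K$, convexity and Lipschitz continuity imply

$$
KF_b(\hat x)\le\sum_kF_b(v_{k,b})+q_bG\|u_{K,b}\| .
$$

Moreover, $2\eta q_bG\|u_{K,b}\|-\|u_{K,b}\|^2/B\le B\eta^2q_b^2G^2$. Combining these bounds with $\sum_bF_b=Tf$ yields

$$
2\eta TK\big(f(\hat x)-f(x_*)\big)\le2D^2+\eta^2G^2Q(4K+B).
$$

This proves the first claim. For the stated $\eta$, the bound in that claim equals $\frac{2GD}K\sqrt{1+4K/B}$, which proves the second. For $B=T$, it suffices to take

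$$
K=\Big\lceil\max\Big\{\frac{4GD}\epsilon,\frac{64G^2D^2}{T\epsilon^2}\Big\}\Big\rceil .\qquad∎
$$

**Proof of Corollary 2.4.** Quadratic growth and Lipschitz continuity give $f(x_0)-f(x_*)\le\epsilon_0:=2G^2/\mu$. Let $\epsilon_j=2^{-j}\epsilon_0$.

A point with error at most $\epsilon_j$ lies within distance $\sqrt{2\epsilon_j/\mu}$ of $x_*$. Starting there, Theorem 2.3 with $B=T$ reaches error $\epsilon_{j+1}$ in

$$
O\Big(\frac{TG}{\sqrt{\mu\epsilon_j}}+\frac{G^2}{\mu\epsilon_j}\Big)
$$

queries. Summing these two geometric series until $\epsilon_{j+1}\le\epsilon$ proves the claim. ∎

## Appendix B: Omitted Proofs From Section 3

**Proof of Lemma 3.1.** The convex function $\phi=f_t-\langle g,\cdot\rangle$ is minimized at $x$. Applying (3.1) at $y$ gives

$$
\phi(x)\le\phi\Big(y-\frac{g'-g}M\Big)\le\phi(y)-\frac{\|g'-g\|^2}{2M}+\delta(M),
$$

which is (3.2).

For the second claim, let $s=\|y-x\|$. Integrating along the segment from $x$ to $y$ and using (1.3),

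$$
f_t(y)-f_t(x)-\langle g,y-x\rangle\le\omega(r)\int_0^s\max\{1,a/r\}\,da\le\frac{\omega(r)}{2r}s^2+\frac{r\omega(r)}2 .\qquad∎
$$

**Proof of Lemma 3.2.** Throughout, we use (3.2) with $M=L/12$, so that $\frac1{2M}=\frac6L$.

*Part 1.* Apply (3.1) from $x_0$ to $x_1$ with $M=3L$, and (3.2) from $x_0$ to $x_*$. Averaging over $t$ and using $\delta(3L)\le\delta_0$ gives

$$
\Phi_1\le\langle\bar\xi_1,x_1-x_*\rangle+\frac{3L}2\|x_1-x_0\|^2-\frac6L\|\xi_1-g_*\|_T^2+2\delta_0 .
$$

The projection defining $x_1$, together with (A.1), gives

$$
\langle\bar\xi_1,x_1-x_*\rangle\le\frac{3L}2\big(D^2-\|x_1-x_*\|^2-\|x_1-x_0\|^2\big).
$$

The claim follows because $A_1=1$, $u_1=0$, and $P_1=\frac{3L}2\|x_1-x_*\|^2$.

*Part 2.* We first bound a single step. Fix $k\ge2$ and $t$. Let $v^-$ be the value of $v$ before this step, and let

$$
\ell(y)=f_t(w_{k,t})+\langle g_{k,t},y-w_{k,t}\rangle .
$$

We have $y_{k,t}-w_{k,t}=\frac k{A_k}(v_{k,t}-v^-)$ and $k^2\le2A_k$. Thus (3.1) with $M=TL$ implies

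$$
A_kf_t(y_{k,t})\le A_{k-1}\ell(y_{k-1,t})+k\ell(v_{k,t})+TL\|v_{k,t}-v^-\|^2+A_k\delta_1 .
$$

Use $\ell\le f_t$ for the first term. For the second, write $\ell(v_{k,t})=\ell(x_*)+\langle g_{k,t},v_{k,t}-x_*\rangle$ and apply (3.2). This gives

$$
\begin{aligned}
&A_kf_t(y_{k,t})-A_{k-1}f_t(y_{k-1,t})-kf_t(x_*)\\
&\quad\le k\langle g_{k,t},v_{k,t}-x_*\rangle+TL\|v_{k,t}-v^-\|^2-\frac{6k}L\|g_{k,t}-g_{*,t}\|^2+k\delta_0+A_k\delta_1 .
\end{aligned}\tag{B.1}
$$

The projection defining $v_{k,t}$ satisfies

$$
\langle kp_{k,t}+L(v_{k,t}-z_{k-1})+2TL(v_{k,t}-v^-),\,v_{k,t}-x_*\rangle\le0 .
$$

By (A.1), the first two terms on the right of (B.1) therefore sum to at most

$$
\begin{aligned}
&TL\big(\|v^--x_*\|^2-\|v_{k,t}-x_*\|^2\big)\\
&\quad+k\langle g_{k,t}-p_{k,t},v_{k,t}-x_*\rangle-L\langle v_{k,t}-z_{k-1},v_{k,t}-x_*\rangle .
\end{aligned}\tag{B.2}
$$

We now average the three terms of (B.2) over $t$. The first telescopes in the order of execution, and its average is

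$$
L\big(\|\tilde v_{k-1}-x_*\|^2-\|\tilde v_k-x_*\|^2\big).
$$

For the second, the updates give

$$
g_{k,t}-p_{k,t}=\xi_{k-1,t}-\bar\xi_{k-1}-\frac L{A_k}u_{k-1,t},\qquad u_{k,t}-u_{k-1,t}=k(v_{k,t}-z_k).
$$

Both expressions sum to zero over $t$. Hence the second term has average

$$
\langle\xi_{k-1},u_k-u_{k-1}\rangle_T-\frac L{A_k}\langle u_{k-1},u_k-u_{k-1}\rangle_T .
$$

The third term has average

$$
\begin{aligned}
&-\frac L{k^2}\|u_k-u_{k-1}\|_T^2-L\langle z_k-z_{k-1},z_k-x_*\rangle\\
&\quad\le-\frac L{2A_k}\|u_k-u_{k-1}\|_T^2+\frac L2\big(\|z_{k-1}-x_*\|^2-\|z_k-x_*\|^2\big).
\end{aligned}
$$

Substituting these into the average of (B.1), we obtain

$$
\begin{aligned}
&A_k\Phi_k+P_k-A_{k-1}\Phi_{k-1}-P_{k-1}\\
&\quad\le\langle\xi_{k-1},u_k-u_{k-1}\rangle_T-\frac L{2A_k}\big(\|u_k\|_T^2-\|u_{k-1}\|_T^2\big)-\frac{6k}L\|g_k-g_*\|_T^2+k\delta_0+A_k\delta_1 .
\end{aligned}\tag{B.3}
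$$

It remains to add the changes in the other three terms of $E_k$. Since $\xi_k$ is a convex combination of $\xi_{k-1}$ and $g_k$,

$$
A_k\|\xi_k-g_*\|_T^2-A_{k-1}\|\xi_{k-1}-g_*\|_T^2-k\|g_k-g_*\|_T^2=-\frac{A_kA_{k-1}}k\|\xi_k-\xi_{k-1}\|_T^2 .
$$

Also, $\frac1{2A_k}-\frac1{2A_{k+1}}=\frac1{(k+2)A_k}$ and $\frac{A_{k-1}}k=\frac{k-1}2$. Thus (B.3) yields

$$
\begin{aligned}
E_k-E_{k-1}\le{}&k\delta_0+A_k\delta_1-\langle\xi_k-\xi_{k-1},u_k\rangle_T\\
&-\frac L{(k+2)A_k}\|u_k\|_T^2-\frac{3(k-1)A_k}L\|\xi_k-\xi_{k-1}\|_T^2 .
\end{aligned}
$$

The product of the last two coefficients is $3(k-1)/(k+2)\ge1/4$. By Young's inequality, the last three terms have a nonpositive sum.

*Part 3.* Let $\Delta=f(x_K)-f(x_*)$, and choose $h_t\in\partial f_t(x_K)$ for each $t$. Convexity gives $A_K\Phi_K\ge A_K\Delta+\langle h,u_K\rangle_T$. Since $P_K\ge0$ and $A_{K+1}\le3A_K$,

$$
\begin{aligned}
E_K&\ge A_K\Delta+\langle h-\xi_K,u_K\rangle_T+\frac L{6A_K}\|u_K\|_T^2+\frac{6A_K}L\|\xi_K-g_*\|_T^2\\
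&\ge A_K\Delta-\frac{3A_K}{2L}\|h-\xi_K\|_T^2+\frac{6A_K}L\|\xi_K-g_*\|_T^2\\
&\ge A_K\Delta-\frac{3A_K}L\|h-g_*\|_T^2 .
\end{aligned}
$$

The last step uses $\|h-\xi_K\|_T^2\le2\|h-g_*\|_T^2+2\|\xi_K-g_*\|_T^2$.

Finally, apply (3.2) from $x_*$ to $x_K\in X$, average over $t$, and use (3.3). This gives $\frac6L\|h-g_*\|_T^2\le\Delta+\delta_0$, which proves the claim. ∎

**Proof of Theorem 3.3.** There is nothing to prove if $\delta_0=\infty$. Otherwise, Lemma 3.2 gives

$$
\frac{A_K}2\big(f(x_K)-f(x_*)-\delta_0\big)\le E_K\le\frac32LD^2+(A_K+1)\delta_0+KA_K\delta_1 .
$$

Divide by $A_K/2$ and use $A_K\ge\max\{1,K^2/2\}$. ∎

**Proof of Corollary 3.4.** By Lemma 3.1,

$$
\delta(L/12)\le\frac{r_1\omega(r_1)}2,\qquad\delta(TL)\le\frac{r_2\omega(r_2)}2 .
$$

Since $D^2/K^2=r_1^2=TKr_2^2$, we also have $LD^2/K^2=12r_1\omega(r_1)+Kr_2\omega(r_2)$. Theorem 3.3 therefore bounds the error by $75r_1\omega(r_1)+7Kr_2\omega(r_2)$. The claim follows from $\mathcal R_\omega(T,K)=r_1\omega(r_1)+Kr_2\omega(r_2)$. ∎

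## Appendix C: Omitted Proofs From Section 4

### C.1 General Deterministic Methods

**Proof of Theorem 4.1.** Let $r_1,r_2$ be as in Corollary 3.4. We construct one instance for each term of $\mathcal R_\omega$.

In both constructions, unit vectors are chosen while the method runs. A vector is *fresh* if it is orthogonal to all previously chosen vectors, to all points queried so far, and to the output if it has been produced. The constructions involve at most $4TK$ vectors and points, so fresh vectors exist.

*First instance.* Let $R=2K+1$ and $\beta=D/\sqrt R$. Divide the queries into $2K$ consecutive rounds of at most $\lceil T/2\rceil$ queries each. Let $S_j$ be the set of components not queried in round $j$, so $|S_j|\ge\lfloor T/2\rfloor\ge T/3$. At the end of round $j$, choose a fresh $e_j$. After the output is produced, choose a fresh $e_R$ and set $S_R=[T]$.

Define

$$
\Delta_1(x)=\beta-\langle e_1,x\rangle,\qquad\Delta_j(x)=\langle e_{j-1}-e_j,x\rangle\quad(2\le j\le R).
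$$

Let $N_t(x)$ be the vector $(\Delta_j(x))_{j:\,t\in S_j}$, and set

$$
f_t(x)=\frac{\omega(r_1)}4\,h\big(\|N_t(x)\|\big),\qquad h(a)=\begin{cases}a^2/(2r_1),&0\le a\le r_1,\\a-r_1/2,&a>r_1.\end{cases}
$$

The function $p\mapsto h(\|p\|)$ is convex. Its gradient $p/\max\{r_1,\|p\|\}$ is $1/r_1$-Lipschitz and has norm at most $1$. The linear part of $N_t$ has norm at most $2$. Therefore $\|\nabla f_t\|\le\omega(r_1)/2$, and

$$
\|\nabla f_t(x)-\nabla f_t(y)\|\le\omega(r_1)\min\{1,\|x-y\|/r_1\}.
$$

Assumption 3 follows from (1.3). All components are nonnegative and vanish at $x_*=\beta\sum_je_j$, which has norm $D$.

Consider a query $(t,x)$ in round $j$. We have $\Delta_i(x)=0$ for $i>j$ by freshness, and $t\notin S_j$. Thus $f_t(x)$ and $\nabla f_t(x)$ depend only on $e_i$ and $S_i$ for $i<j$. These are already fixed, so the query can be answered consistently with the final instance.

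At the output, $\sum_j\Delta_j(\hat x)=\beta-\langle e_R,\hat x\rangle=\beta$. Hence

$$
\frac1T\sum_t\|N_t(\hat x)\|\ge\frac1{\sqrt R}\sum_j\frac{|S_j|}T|\Delta_j(\hat x)|\ge\frac D{3R}\ge\frac{r_1}9 .
$$

Jensen's inequality now gives $f(\hat x)\ge r_1\omega(r_1)/648$.

*Second instance.* Now let $R=2K$, $\beta=D/\sqrt{TR}$, and $\tau=\beta/(7R)$. When component $t$ receives its $m$-th query, with $m\le R$, choose a fresh $e_{t,m}$, orthogonal also to that query point. Choose all remaining vectors $e_{t,m}$ fresh after the output. Define

$$
\phi_t(x)=\max\Big\{0,\ \max_{j\in[R]}\big(\beta-\langle e_{t,j},x\rangle-3j\tau\big)\Big\},
$$

$$
f_t(x)=\frac{\omega(\tau)}2\min_y\Big\{\phi_t(y)+\frac{\|y-x\|^2}{2\tau}\Big\}.
$$

The Moreau envelope of the convex $1$-Lipschitz function $\phi_t$ is convex, $1$-Lipschitz, and $1/\tau$-smooth. So $\|\nabla f_t\|\le\omega(\tau)/2$, and Assumption 3 again follows from (1.3). All components are nonnegative and vanish at $x_*=\beta\sum_{t,j}e_{t,j}$, which has norm $D$.

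Let $x$ be the $m$-th query to $f_t$, where $m<R$. Then $\langle e_{t,j},x\rangle=0$ for all $j\ge m$. On the ball of radius $\tau$ around $x$, piece $m$ exceeds every piece $j>m$. The proximal point of any convex $1$-Lipschitz function lies in this ball. Deleting the pieces $j>m$ therefore changes neither the proximal point, nor $f_t(x)$, nor $\nabla f_t(x)$. For $m\ge R$, the function $f_t$ is fully determined. Thus all answers are consistent with the final instance.

At least $T/2$ components receive fewer than $R$ queries. For each of them, $\langle e_{t,R},\hat x\rangle=0$, so its envelope at $\hat x$ is at least

$$
\phi_t(\hat x)-\frac\tau2\ge\beta-3R\tau-\frac\tau2\ge\frac\beta2 .
$$

Hence $f(\hat x)\ge\beta\omega(\tau)/8$. Here $\beta=Kr_2/\sqrt2$ and $\tau=r_2/(14\sqrt2)$, so (1.3) gives $f(\hat x)\ge Kr_2\omega(r_2)/224$.

The larger of the two lower bounds is at least $\mathcal R_\omega(T,K)/(648+224)$. When $\omega\equiv2G$, the gradient bounds above show that both instances are $G$-Lipschitz. ∎

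### C.2 The Plain Incremental Method

**Proof of Theorem 4.2.** Let $\lambda=T^{-1/4}K^{-1/2}$. We construct a $5$-Lipschitz instance with $D=1$ and error at least $\lambda/96$. Since the step sizes are arbitrary, rescaling then proves the theorem.

*Recording the order.* Introduce a coordinate $c_h$ for every nonempty word $h$ over $[T]$ of length at most $TK$. Add the $1$-Lipschitz term $\max\{0,\max_h(-c_h)\}$ to every component.

When $f_t$ is queried, let $h$ be the longest word with $c_h>0$, or the empty word if there is none. For this term, return minus the unit vector of the coordinate $c_{ht}$. Along any run, $c\ge0$ and $c_{ht}=0$, so this is a valid subgradient. By induction, $h$ is the sequence of components processed so far.

A fixed selection $g_t(x)$ may therefore depend on that sequence. At points reached by no run, select subgradients arbitrarily.

*The instance.* Let $m=\lfloor T/2\rfloor$, $n=TK$, and $\theta=1/(16\sqrt K)$. The remaining variables are $s\in\mathbb R$ and, for every $m$-element set $J\subset[T]$, a pair $(w^J,p^J)\in\mathbb R^n\times\mathbb R$. Put $\psi^J=\sum_jw_j^J/\sqrt n$. Let $\sigma_t^J=1$ if $t\in J$, and $\sigma_t^J=-1$ otherwise.

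Apart from the recording term, $f_t$ equals

$$
\lambda(1-s)_++\max\Big\{0,\max_{J,j}(-w_j^J)\Big\}+\max\Big\{0,\max_J\big(\theta\psi^J+\sigma_t^Jp^J\big)\Big\}.
$$

Each $f_t$ is convex, nonnegative, and $5$-Lipschitz. All of them vanish when $s=1$ and every other coordinate is zero.

*The selection.* For the first term, select $-\lambda$ if $s<1$ and $0$ otherwise. For the other two terms, select $0$ during the first $m$ steps.

The set $J=\{\pi(1),\dots,\pi(m)\}$ is then known. From that time on, only its pair $(w^J,p^J)$ moves, and we drop the superscript $J$. Each later step in epoch $k$ does the following.

- It adds $\eta_k$ to a smallest coordinate of $w$, which raises $\psi$ by $\eta_k/\sqrt n$.
- If $\theta\psi+\sigma_tp>0$ at the query point, we call the step *active*. An active step also subtracts $\eta_k\theta/\sqrt n$ from every coordinate of $w$, which lowers $\psi$ by $\eta_k\theta$, and replaces $p$ by $p-\eta_k\sigma_t$.

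Both are valid subgradient moves. The other pairs are zero, and some coordinate of $w$ has never been raised, so $\min_jw_j\le0$.

*The drift.* Fix $k\in[K]$ and let $S=\eta_1+\dots+\eta_k$. In the first $k$ epochs, moves of the first kind raise $\psi$ by a total of

$$
\rho=\frac{TS-m\eta_1}{\sqrt n}\ge\frac{TS}{2\sqrt n}.
$$

Thus $\psi\le\rho$ throughout these epochs. Moreover, $\psi(x_k)=\rho-\theta W$, where $W$ is the sum of the step sizes of the active steps. Equivalently, $W$ is the total variation of $p$.

Each epoch $j$ consists of two stretches on which $\sigma_t$ has a constant value $\sigma$. During a stretch, $(\sigma p)_+$ is nonincreasing and $(-\sigma p)_+$ is nondecreasing. An active step starts with $-\sigma p<\theta\rho$, so $(-\sigma p)_+$ increases by at most $\theta\rho+\eta_j$ over the stretch.

The total increase of $p_+$ and $(-p)_+$ is therefore at most $2(K\theta\rho+S)$. Both start at zero and stay nonnegative, so their total decrease is no larger. Hence $W\le4(K\theta\rho+S)$. Using $S\le2\rho\sqrt{K/T}$ and $T\ge2$, we get

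$$
\theta W\le\frac\rho{64}+\frac\rho{2\sqrt T}\le\frac\rho2 .
$$

Consequently $\psi(x_k)\ge TS/(4\sqrt n)$. Since $0\le s(x_k)\le\lambda TS$ and $\lambda^2=1/(K\sqrt T)$, the point $x_k$ satisfies

$$
s\ge0,\qquad\theta\psi\ge\frac{\lambda s}{64}.
$$

These linear inequalities also hold at $x_0$, and hence on the convex hull of $x_0,\dots,x_K$.

*The error.* Each value of $\sigma_t$ is taken by at least a third of the components. At every point of the convex hull, therefore,

$$
f\ge\lambda(1-s)_++\frac{(\theta\psi+p)_++(\theta\psi-p)_+}3\ge\lambda(1-s)_++\frac{\lambda s}{96}\ge\frac\lambda{96}.\qquad∎
$$
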